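\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\rup}[1]{\lceil #1 \rceil}
\newcommand{\rdn}[1]{\lfloor #1 \rfloor}
\newcommand{\para}[1]{\par\vspace{6pt}{\bf (#1)}}

\begin{document}

\title[Exact bounds for adjoint systems on surfaces with boundary]
{The exact numerical range for very ampleness of adjoint linear systems
on smooth surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

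\begin{abstract}
For each $k\geq 0$ we find all pairs $(m,v)$ such that $K_S+\rup{M}$ is
$k$-very ample whenever $M$ is a \Q-divisor on a smooth complex projective
surface $S$ with $M^2\geq v$ and $M\cdot C\geq m$ for all curves $C$. For
$k=1$, the bound $M^2>2\beta_2^2$ in Ma\c{s}ek's theorem becomes
$M^2>2\beta_1\beta_2$, and this is optimal for every value of the parameter.
We also prove a local criterion, for subschemes of any length, which takes the
multiplicities of $\rup{M}-M$ into account. The examples that prove optimality
occupy \S 3 and \S 4.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\subsection*{Contents}
\begin{enumerate}
  \item[0.] Introduction
  \item[1.] Separation of finite subschemes
  \item[2.] Very ampleness
  \item[3.] Examples in weighted projective spaces
  \item[4.] Examples fibered over a curve
\end{enumerate}

\subsection*{Notations}
\begin{tabbing}
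99\=99999999999999\=\kill
  \>$\rup{\cdot}$, $\rdn{\cdot}$ \> round-up, round-down \\
  \>$G=G^+-G^-$ \> positive and negative parts, coefficient by coefficient \\
  \>$\ell$, $\ell_p$ \> length of a finite scheme; its length at $p$ \\
  \>$(G\cdot G')_p$ \> local intersection number \\
  \>$\ord_p$ \> multiplicity at $p$ \\
  \>$\equiv$ \> numerical equivalence \\
  \>$\PP(V)$ \> bundle of rank one quotients of $V$
\end{tabbing}

\section{Introduction}

Surfaces in this paper are projective and defined over \C. A complete linear
system $|H|$ on a smooth surface $S$ \emph{separates} a finite subscheme $Z$ if
$H^0(S,H)\to H^0(Z,H|_Z)$ is onto. It is \emph{$(d-1)$-very ample} if it
separates all subschemes of length $d$. The cases $d=1$ and $d=2$ are
base-point-freeness and very ampleness. For a \Q-divisor $M$ on $S$, with
boundary $B=\rup{M}-M$, we study two questions:
\emph{
\begin{enumerate}
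  \item[(1)] Exactly which lower bounds on $M^2$ and on the degrees $M\cdot C$
  force $|K_S+\rup{M}|$ to be $(d-1)$-very ample?
  \item[(2)] How far do these bounds drop when $B$ passes through the points to
  be separated?
\end{enumerate}
}

For integral $M$ the basic results are Reider's theorem \cite{rei} and its
extension to all $d$ by Beltrametti and Sommese \cite{bs}. For instance,
$M^2\geq 10$ and $M\cdot C>2$ for all curves $C$ give very ampleness. Ein and
Lazarsfeld \cite{el} treated base points for \Q-divisors, and Ma\c{s}ek proved
the following.

\vspace{4pt}
{\bf Theorem} (\cite[Theorem 1]{mas}){\bf .} \emph{Let $\beta_2\geq 2$ and
$\beta_1\geq\beta_2/(\beta_2-1)$. If $M^2>2\beta_2^2$ and
$M\cdot C\geq 2\beta_1$ for every curve $C$, then $|K_S+\rup{M}|$ is very
ample.}
\vspace{4pt}

Langer \cite{lan} then obtained a Reider-type theorem for nef \Q-divisors and
arbitrary finite subschemes, valid on normal surfaces. Ye, Zhang and Zhu
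\cite{yzz} extended Sakai's method \cite{sak} to \Q-divisors and used it to
refine the criteria of \cite{el} and \cite{mas}. Enokizono \cite{eno} gave
another general Reider-type theorem, based on integral Zariski decompositions.
These theorems give sufficient conditions. Our main result answers (1)
completely.

\begin{Theorem}
Let $d\geq 1$ be an integer, and let $m,v$ be positive real numbers. Consider
the assertion
\begin{enumerate}
\item[$(*)$] if $S$ is a smooth surface and $M$ is a \Q-divisor on $S$ with
$M^2\geq v$ and $M\cdot C\geq m$ for every irreducible curve $C$, then
$|K_S+\rup{M}|$ is $(d-1)$-very ample.
\end{enumerate}
Then $(*)$ is true if and only if one of the following holds:
\begin{enumerate}
\item[(0.1)] $m\geq 2d$ and $v>4d$;
\item[(0.2)] $d<m<2d$ and $v>\dfrac{m^2}{m-d}$;
\item[(0.3)] $d<m<2d$, $v=\dfrac{m^2}{m-d}$, and $m,v$ are not both integers.
\end{enumerate}
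\end{Theorem}

Putting $d=2$ and $m=2\beta_1$, we get the optimal form of Ma\c{s}ek's theorem.

\begin{Corollary}
Let $\beta_2\geq 2$ and $\beta_1=\beta_2/(\beta_2-1)$. If
$M^2>2\beta_1\beta_2$ and $M\cdot C\geq 2\beta_1$ for every curve $C$, then
$|K_S+\rup{M}|$ is very ample. For no $\beta_2$ can $2\beta_1\beta_2$ be
replaced by a smaller number. The equality $M^2=2\beta_1\beta_2$ can be
allowed if and only if $\beta_2\notin\{2,3\}$.
\end{Corollary}

Two consequences may be unexpected. First, in contrast with the integral case,
the hypothesis $M\cdot C>2$ does not give very ampleness under any fixed lower
bound for $M^2$. Second, the bound $M^2>4d$ cannot be relaxed however large the
degrees of curves are assumed to be, even for integral $M$ (Proposition 7).

The shape of the bounds is familiar. When $M^2>4d$, Reider's method produces a
divisor $D$ with $(M-D)\cdot D\leq d$, and the Hodge index theorem then leads
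to the hyperbola $v=m^2/(m-d)$. In view of \cite{lan,yzz,eno}, we claim no
priority for the sufficiency of (0.1) and (0.2) alone. As far as we know, the
necessity in Theorem 1 and the borderline case (0.3) are new. The main
difficulty is that the hyperbola corresponds to $D^2=m-d$, which is usually not
an integer. For fixed $d$ we must approach every point of it by examples, while
controlling the degree of \emph{every} curve on the surface.

Our result on (2) is Proposition 3. It applies to subschemes of any length,
asks of each curve only a degree proportional to the length of its intersection
with $Z$, and uses the boundary wherever $Z$ is curvilinear. For one or two
points it replaces each term $\beta_2^2$ in the local criteria of \cite{mas} by
$\beta_1\beta_2$; for earlier refinements of those criteria see \cite{yzz}. We
show that its constants are optimal for every $d$ and every multiplicity
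$\mu<2$, when $Z$ consists of $d$ points of multiplicity $\mu$ on $B$. We do
not claim optimality when the data vary from point to point.

Proposition 3 is proved in \S 1. The ``if'' part of Theorem 1 is deduced in
\S 2. In \S 3 we construct examples near and on the hyperbola; curves of small
degree are excluded there by the Brownawell--Masser inequality. In \S 4 we use
Mumford's ruled surface to construct examples with $M^2=4d$, and we finish the
proof of Theorem 1.

\section{Separation of finite subschemes}

{\bf (1.1)} In this section $S$ is a smooth surface and $M$ is a nef and big
\Q-divisor on $S$. We put $L=\rup{M}$ and $B=L-M$.

\para{1.2} We need two standard facts.

{\bf (1.2.1) Vanishing} (see \cite[Lemma 1.1]{el}). \emph{If $P$ is a nef and
big \Q-divisor on a smooth surface $X$, then $H^1(X,K_X+\rup{P})=0$;
equivalently, $H^1(X,-\rup{P})=0$.} No normal crossing hypothesis is needed.

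By this and Serre duality, $|K_S+L|$ separates $Z$ if and only if
$\Ext^1(\I_Z(L),\Ocal_S)=0$.

\vspace{4pt}
{\bf (1.2.2) Serre's construction} (cf. \cite{gh,cat}).
\emph{{\bf (a)} If a nonempty finite scheme $Z$ is the zero scheme of a section
of a rank $2$ bundle with determinant $\Ocal_S(L)$, then $|K_S+L|$ does not
separate $Z$. {\bf (b)} If $|K_S+L|$ separates all proper subschemes of $Z$,
but not $Z$, then $Z$ is such a zero scheme.}

\begin{proof}
(a) The Koszul sequence $0\to\Ocal_S\to\Ecal\to\I_Z(L)\to 0$ does not split,
since $\I_Z$ is not locally free.

(b) Take a nonsplit extension $\Ecal$ of $\I_Z(L)$ by $\Ocal_S$. The induced
section of the bundle $\Ecal^{\vee\vee}$ has a finite zero scheme $Z'$, and the
inclusion $\Ecal\subset\Ecal^{\vee\vee}$ shows that $Z'\subset Z$. Our
extension is pulled back from the Koszul sequence of $Z'$, so
$\Ext^1(\I_{Z'}(L),\Ocal_S)\neq 0$. Hence $Z'=Z$.
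\end{proof}

\para{1.3} Let $Z\subset S$ be a finite subscheme, and put $d_p=\ell_p(Z)$. If
$Z$ is curvilinear at $p$, choose analytic coordinates with
$\I_Z=(x^{d_p},y)$. Let $o_p$ be the weighted order for which $o_p(x)=1$ and
$o_p(y)=d_p$, extended linearly to \Q-divisors. Thus $o_p(B)$ is the sum of the
multiplicities of the strict transforms of $B$ at the $d_p$ infinitely near
points of $Z$. For each $p\in Z$ we fix a rational number $\mu_p\in[0,2]$ with
\begin{equation*}
  \mu_p\leq o_p(B)/d_p \ \text{ if $Z$ is curvilinear at $p$},\qquad
  \mu_p=0 \ \text{ otherwise}. \tag{1.3.1}
\end{equation*}
Call a pair of real numbers $(\beta_1,\beta_2)$ \emph{$\mu$-admissible} if
\begin{equation*}
\begin{cases}
  \beta_2\geq 2-\mu \text{ and } \beta_1=\dfrac{\beta_2}{\beta_2-(1-\mu)},
     &\text{when } 0\leq\mu<1,\\[6pt]
  \beta_1=\beta_2=2-\mu, &\text{when } 1\leq\mu\leq 2.
\end{cases} \tag{1.3.2}
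\end{equation*}

\begin{Proposition}
For each $p\in Z$ let $(\beta_{1,p},\beta_{2,p})$ be $\mu_p$-admissible. Assume
that
\[
  M^2>\sum_{p\in Z} d_p\,\beta_{1,p}\beta_{2,p}
  \qquad\text{and}\qquad
  M\cdot C\geq\sum_{p\in Z}\beta_{1,p}\,\ell_p(Z\cap C)
\]
for every irreducible curve $C$. Then $|K_S+\rup{M}|$ separates $Z$.
\end{Proposition}

\begin{Remark}
The conditions (1.3.2) are those of \cite{mas}, with $\beta_1$ taken as small
as possible, and they imply $\beta_1\leq 2-\mu\leq\beta_2$. So Proposition 3
contains \cite[Propositions 3 and 4]{mas}. For a tangent vector $\vec v$, the
number $o_p(B)$ is Ma\c{s}ek's $\mu_{\vec v}$. Proposition 3 then contains
Cases 2 and 3 of \cite[Proposition 5]{mas}, and it halves the bound on $M^2$ in
Case 2.
\end{Remark}

\noindent{\bf Proof of Proposition 3.}

\para{1.4} Let $(\beta_1,\beta_2)$ be $\mu$-admissible with $\mu<2$. Then
\begin{equation*}
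  u\geq 0,\quad 0\leq\epsilon\leq 1,\quad u+\epsilon\leq 2-\mu
  \quad\Longrightarrow\quad
  \frac{u}{\beta_2}+\frac{\epsilon}{\beta_1}\leq 1. \tag{1.4.1}
\end{equation*}
This is clear for $\mu\geq 1$. For $\mu<1$, since $\beta_1\leq\beta_2$, the
maximum is attained at $(u,\epsilon)=(1-\mu,1)$, where the value is $1$. Taking
$u=\epsilon=1-\mu/2$ and using the inequality of arithmetic and geometric
means, we get $\beta_1\beta_2\geq(2-\mu)^2$. The latter also holds for $\mu=2$.

Suppose that $Z$ is not separated. All hypotheses, including (1.3.1), pass to
subschemes of $Z$: indeed $o_p/d_p$ is the order with weights $(1/d_p,1)$,
which can only grow when $d_p$ decreases. So we may assume that
\begin{equation*}
  Z \text{ is a minimal non-separated subscheme, and }\
  M^2>\sum_{p\in Z} d_p(2-\mu_p)^2. \tag{1.4.2}
\end{equation*}
In (1.5)--(1.7) we use only (1.3.1) and (1.4.2). By (1.2.2), $Z$ is the zero
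scheme of a section $s$ of a rank $2$ bundle $\Ecal$ with determinant
$\Ocal_S(L)$.

\para{1.5} {\bf Claim:} \emph{There are an effective divisor $D\supset Z$ and a
section $t$ of $\Ecal(D-L)$, with finite (possibly empty) zero scheme $W$, such
that $D$ is the divisor of $s\wedge t$ and}
\begin{equation*}
  2\,M\cdot(D-B)^+<M^2. \tag{1.5.1}
\end{equation*}
\emph{Moreover, $\mu_p<2$ for some $p\in Z$.}

\vspace{4pt}
The argument is Sakai's \cite{sak}; compare \cite{yzz} for its adaptation to
\Q-divisors.

\begin{proof}[Proof of (1.5)]
Let $\pi:X\to S$ be a sequence of blowings-up over $Z$ such that
$\I_Z\Ocal_X=\Ocal_X(-F)$. Write $F=\sum F_p$, with $F_p$ lying over $p$. As
$Z$ is a local complete intersection, $F_p^2=-d_p$. Put
\[
  M'=\pi^*M-\sum(2-\mu_p)F_p,\qquad B'=\pi^*B-\sum\mu_pF_p,
\]
and $L'=M'+B'=\pi^*L-2F$.

The divisor $B'$ is effective. Indeed, let $E$ be a prime divisor over a
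curvilinear point $p$, with coefficient $c$ in $F$. Then
$\ord_E(x)\geq c/d_p$ and $\ord_E(y)\geq c$, so
$\ord_E(\pi^*B)\geq c\,o_p(B)/d_p\geq c\mu_p$.

By (1.4.2) we have $(M')^2>0$. Also $M'\cdot\pi^*M>0$, so $M'$ is big. Let
$M'=P+N$ be its Zariski decomposition. Then $\rup{P}=L'-\rdn{N+B'}$.

The section $s$ induces a nowhere vanishing section of
$\Ecal'=\pi^*\Ecal(-F)$, hence an exact sequence
\[
  0\to\Ocal_X\to\Ecal'\to\Ocal_X(L')\to 0.
\]
By (1.2.1), the inclusion $\Ocal_X(\rup{P})\subset\Ocal_X(L')$ lifts to
$\Ecal'$. Choose a minimal divisor $\Delta$, with
$0\leq\Delta\leq\rdn{N+B'}$, such that the inclusion
$\Ocal_X(L'-\Delta)\subset\Ocal_X(L')$ has a lifting $\tau$. If $\tau$ vanished
along a curve $\Gamma$, then $\Gamma\leq\Delta$, and we could replace $\Delta$
by $\Delta-\Gamma$. So $\tau$ has finitely many zeros. On a component $\Gamma$
of $\Delta$ it gives a nonzero map $\Ocal_\Gamma(L'-\Delta)\to\Ocal_\Gamma$,
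whence $(L'-\Delta)\cdot\Gamma\leq 0$.

Put $\Theta=(\Delta-B')^+$. Then $\Theta\leq\Delta$ and $\Theta\leq N$, and
$M'-\Theta=L'-\Delta-(\Delta-B')^-$. It follows that
$(M'-\Theta)\cdot\Theta\leq 0$ and $P\cdot\Theta=0$. Therefore
\[
  (M'-2\Theta)^2\geq(M')^2>0,\qquad (M'-2\Theta)\cdot P=P^2>0.
\]
Thus $M'-2\Theta$ lies in the positive cone, and
$(M'-2\Theta)\cdot\pi^*M>0$. With $D=\pi_*\Delta$, this is (1.5.1).

Away from $Z$ the map $\tau$ is a section of $\Ecal(D-L)$. It extends to a
section $t$ on $S$, and $s\wedge t$ has divisor $D$. Since $s$ vanishes on $Z$,
we have $Z\subset D$, so $D\neq 0$. Since $\rdn{B}=0$, the divisor
$\pi_*\Theta=(D-B)^+$ has the same support as $D$. Hence $N\neq 0$, so $M'$ is
not nef, and some $\mu_p$ is less than $2$.
\end{proof}

\para{1.6} Write
\[
  D_1=(D-B)^+=\sum a_C\,C,\qquad B_1=(D-B)^-.
\]
The sum is over the components of $D$, all $a_C$ are positive, and
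$D_1\leq D$. The divisor $B_1$ has no component in common with $D$, and
$M-D_1=L-D-B_1$.

For an integral divisor $G$ with $0\leq G\leq D$, and any $p\in S$, put
\[
  e_p(G)=\ell_p(Z\cap G)-\ell_p(W\cap G).
\]
This is additive in $G$. To see it, write $s=(f,g)$ and $t=(f',g')$ in a
general frame at $p$, so that neither $f$ nor $f'$ vanishes on a component of
$D$ through $p$. In $\Ocal_{G,p}$ we have $fg'=f'g$, so the ideals
$f'\cdot(f,g)$ and $f\cdot(f',g')$ are equal. Since $f$ and $f'$ are not zero
divisors, comparing colengths gives
\[
  e_p(G)=(\operatorname{div}f\cdot G)_p-(\operatorname{div}f'\cdot G)_p,
\]
which is additive. On each component $C$ of $D$, the ratio $s/t$ is a rational
section of $\Ocal_C(L-D)$, given locally by $f/f'$. Consequently
\begin{equation*}
  (L-D)\cdot G=\sum_{p\in S}e_p(G)\leq\sum_{p\in Z}e_p(G)\leq\ell(Z).
  \tag{1.6.1}
\end{equation*}

For $p\in Z$ define
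\[
  n_p=\sum a_C\,\ell_p(Z\cap C)>0,\qquad
  w_p=\sum a_C\big(e_p(C)-(B_1\cdot C)_p\big).
\]
Let $\lambda=M\cdot D_1/M^2$. By (1.5.1), $0\leq\lambda<\frac12$. The Hodge
index theorem gives $D_1^2\leq\lambda^2M^2$, with equality only if
$D_1\equiv\lambda M$. Together with (1.6.1), this yields
\begin{equation*}
  \lambda(1-\lambda)M^2\leq(M-D_1)\cdot D_1\leq\sum_{p\in Z}w_p. \tag{1.6.2}
\end{equation*}

\para{1.7} {\bf Claim:} \emph{For each $p\in Z$ there are numbers $u_p\geq 0$
and $\epsilon_p\in[0,1]$ with}
\[
  u_p+\epsilon_p\leq 2-\mu_p,\qquad n_p\geq d_pu_p,\qquad
  w_p\leq d_pu_p\epsilon_p.
\]

\begin{proof}[Proof of (1.7)]
If $w_p\leq 0$, take $u_p=\epsilon_p=0$. Assume from now on that $w_p>0$.

Let $G$ be the part of $D$ formed by the components with $e_p(C)>0$, taken with
their multiplicities in $D$. By additivity $w_p\leq e_p(G)\leq d_p$. Clearly
$w_p\leq n_p$ as well, so
\begin{equation*}
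  w_p\leq\min\{d_p,n_p\}. \tag{1.7.1}
\end{equation*}
If $\mu_p=0$, we can therefore take $u_p=w_p/d_p$ and $\epsilon_p=1$.

If $\mu_p>0$, then $Z$ is curvilinear at $p$. Write $d=d_p$ and $o=o_p$. Choose
a frame in which $s=(x^d,y)$, write $t=(f',g')$, and let
$i=\min\{o(f'),o(g')\}$. If $i\geq d$, then $\I_W\subset\I_Z$ at $p$, so all
$e_p(C)\leq 0$, contrary to $w_p>0$. Hence $i<d$. The parts of weight $i$ of
$f'$ and $g'$ are then $c_1x^i$ and $c_2x^i$, with $(c_1,c_2)\neq(0,0)$. The
equation $x^dg'-yf'$ of $D$ has the nonzero initial form
$c_2x^{d+i}-c_1x^iy$, so
\begin{equation*}
  o(D)=d+i. \tag{1.7.2}
\end{equation*}

Let $C$ be a component of $D$, with local equation $h$, and put
\[
  l=\ell_p(Z\cap C)=\min\{d,\ \ord_x h(x,0)\}.
\]
Then $o(C)\geq l$. Since $\I_W\subset(x^i,y)$ at $p$, we have
$\ell_p(W\cap C)\geq\min\{i,l\}\geq il/d$. Moreover
\[
  (B_1\cdot C)_p\geq o(B_1)\,o(C)/d\geq o(B_1)\,l/d,
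\]
because the substitution $y=\eta^d$ multiplies intersection numbers by $d$ and
turns $o$ into the ordinary multiplicity. Put
\[
  \epsilon_p=1-\frac{i+o(B_1)}{d},\qquad u_p=\frac{n_p}{d}.
\]
The estimates above give $w_p\leq\epsilon_pn_p$; in particular
$0<\epsilon_p\leq 1$. Finally, by (1.7.2) and (1.3.1),
\[
  n_p\leq o(D_1)=o(D)-o(B)+o(B_1)\leq d\,(2-\mu_p-\epsilon_p). \qedhere
\]
\end{proof}

\para{1.8} We now use the hypothesis on curves. Applied to the components of
$D$, it gives
\begin{equation*}
  \lambda M^2=M\cdot D_1\geq\sum\beta_{1,p}\,n_p\geq\sum d_p\,\beta_{1,p}u_p.
  \tag{1.8.1}
\end{equation*}
Some $\mu_p$ is less than $2$, and then $\beta_{1,p}n_p>0$. So $\lambda>0$.
Multiply (1.8.1) by $1-2\lambda>0$ and subtract from (1.6.2). Using (1.7), we
obtain
\[
  \lambda^2M^2\leq\sum d_p\big(u_p\epsilon_p-(1-2\lambda)\beta_{1,p}u_p\big).
\]
If $\mu_p=2$, then $u_p=0$ and the corresponding term vanishes. Otherwise
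(1.4.1) gives $\epsilon_p\leq\beta_{1,p}(1-u_p/\beta_{2,p})$, so
\[
  u_p\epsilon_p-(1-2\lambda)\beta_{1,p}u_p
  \leq\beta_{1,p}\Big(2\lambda u_p-\frac{u_p^2}{\beta_{2,p}}\Big)
  \leq\lambda^2\beta_{1,p}\beta_{2,p}.
\]
Thus $M^2\leq\sum d_p\beta_{1,p}\beta_{2,p}$, a contradiction. Proposition 3 is
proved. \qed

\section{Very ampleness}

{\bf (2.1)} Let $M$ be as in $(*)$, and let $Z$ have length $d$. We apply
Proposition 3 with all $\mu_p=0$. In case (0.1) take
$\beta_{1,p}=\beta_{2,p}=2$. If $d<m<2d$, take the $0$-admissible pair
\begin{equation*}
  \beta_1=\frac md,\qquad \beta_2=\frac m{m-d},\qquad\text{for which}\quad
  d\beta_1\beta_2=\frac{m^2}{m-d}>4d. \tag{2.1.1}
\end{equation*}
This proves $(*)$ in cases (0.1) and (0.2). It also proves $(*)$ in case (0.3),
except when $M^2=v$. That possibility is covered by the next statement.

\begin{Proposition}
Let $d<m<2d$. Assume that $M^2=m^2/(m-d)$, that $M\cdot C\geq m$ for every
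irreducible curve $C$, and that $|K_S+\rup{M}|$ does not separate a subscheme
$Z$ of length $d$. Then $M$ has integer coefficients, and $Z$ lies on an
irreducible curve $D$ with $M\cdot D=m$ and $D\equiv(1-\frac dm)M$. In
particular, $m$ and $M^2$ are integers.
\end{Proposition}

\noindent{\bf Proof of Proposition 4.}

\para{2.2} The divisor $M$ is ample by Nakai's criterion. By Proposition 3 with
the pair (2.1.1), every proper subscheme of $Z$ is separated. So (1.4.2) holds
with all $\mu_p=0$, and we may use (1.5)--(1.7). We have
\[
  \sum n_p\leq d\sum a_C\leq\frac dm\,M\cdot D_1=\frac dm\,\lambda M^2,
\]
and $\lambda>0$. By (1.6.2) and (1.7.1), which is trivial when $w_p\leq 0$,
\begin{equation*}
  \lambda(1-\lambda)M^2\leq(M-D_1)\cdot D_1
  \leq\min\Big\{d,\ \frac dm\,\lambda M^2\Big\}. \tag{2.2.1}
\end{equation*}
The second term of the minimum gives $\lambda\geq\lambda_0$, where
$\lambda_0=1-d/m$. Now $\lambda_0(1-\lambda_0)M^2=d$, and $\lambda(1-\lambda)$
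is strictly increasing on $[0,\frac12]$. So the first term forces
$\lambda=\lambda_0$, with equality throughout (2.2.1). Therefore
$D_1\equiv\lambda_0M$.

\para{2.3} It follows that $L-D\equiv\frac dmM+B_1$. By (1.6.1),
\[
  \frac dm\,M\cdot D+B_1\cdot D\leq d.
\]
Here $B_1\cdot D\geq 0$, and each component of $D$ has degree at least $m$.
Hence $D$ is reduced and irreducible, $M\cdot D=m$, and $B_1\cdot D=0$. Since
$M\cdot D_1=\lambda_0M^2=m$, we get $D_1=D$. Thus $D\equiv\lambda_0M$ is ample,
which forces $B_1=0$. Finally $B=D-D_1+B_1=0$. \qed

\section{Examples in weighted projective spaces}

{\bf (3.1)} Fix $d\geq 1$. The two results of this section come from one
construction.

\begin{Proposition}
Suppose that $d<m<2d$ and that $m$ and $m^2/(m-d)$ are integers. Then there are
a smooth surface $S$ and an integral divisor $M$ such that $M^2=m^2/(m-d)$,
$M\cdot C\geq m$ for every curve $C$, and $|K_S+M|$ fails to separate some set
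of $d$ points.
\end{Proposition}

\begin{Proposition}
Let $\mu\in[0,1)$ be rational, let $(\beta_1,\beta_2)$ be $\mu$-admissible with
$\beta_2>2-\mu$, and let $v<d\beta_1\beta_2$. Then there are a smooth surface
$S$, an ample \Q-divisor $M$ and a set $Z$ of $d$ points such that:
\begin{enumerate}
  \item[(i)] $M^2>v$, and $M\cdot C>d\beta_1$ for every curve $C$;
  \item[(ii)] $\rup{M}-M$ has multiplicity $\mu$ at each point of $Z$;
  \item[(iii)] $|K_S+\rup{M}|$ does not separate $Z$.
\end{enumerate}
\end{Proposition}

In both cases $Z$ will be the intersection of two numerically proportional
curves $D$ and $A$. For Proposition 6, each of them passes through a quotient
singularity, which allows $D^2$ and $A^2$ to be fractional. The exceptional
curves are so negative that a small perturbation gives them large degree.

\para{3.2} We recall two facts about a smooth projective curve $\bar C$ of
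genus $g$. The degree of a rational function is the degree of its divisor of
poles.

{\bf (3.2.1)} (Riemann's inequality, \cite[\S 3.11]{sti}.) \emph{If two
nonconstant functions $t,\theta$ generate $\C(\bar C)$, then
$g\leq(\deg t-1)(\deg\theta-1)$.}

{\bf (3.2.2)} (A weak form of the Brownawell--Masser inequality
\cite[Theorem B]{bm}; see also \cite{vol}.) \emph{Let $u_1,\dots,u_k$ be
nonzero rational functions whose zeros and poles lie in a finite set $\Sigma$.
If $\sum u_i=0$ and no proper nonempty subsum vanishes, then
$\deg(u_i/u_j)\leq\binom k2(|\Sigma|+2g)$ for all $i,j$.}

\para{3.3} Fix coprime integers $a>b\geq 1$, and an integer $n$, of one of two
types:
\begin{enumerate}
  \item[I.] $ab$ divides $d$, and $n=1$;
  \item[II.] $a+b=dr^2$ for a positive integer $r$, and $n=dr<b$.
\end{enumerate}
Let $p\neq q$ be primes, both very large in terms of $a,b,d$. In type II the
integer $r$ is prime to $ab$, and by Dirichlet's theorem we can and do require
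$p$ and $q$ to be congruent to $r$ modulo $ab$. Give the variables $x,y,z,w$
the pairwise coprime weights $b,a,p,q$. For $e\geq 4$ put
\[
  G_e=\sum_{i=0}^4c_i\,(x^a)^{j_i}(y^b)^{e-j_i},\qquad j_i=\rdn{ie/4}.
\]
We define forms $g_0(x,y)$ and $g_1(x,y)$, of degrees $dpq$ and $dpq-np$, with
general coefficients $c_i$.

In type I, let $g_0=G_e$ with $e=dpq/(ab)$, and let $g_1$ be $c_5$ times a
monomial of the required degree. (There are monomials in $x,y$ of every degree
$\geq ab$.) In type II, let
\[
  g_0=xy\,G_e,\quad e=\frac{dpq-a-b}{ab};\qquad
  g_1=c_5x^{ae'}+c_6y^{be'},\quad e'=\frac{dpq-np}{ab}.
\]
The congruences make $e$ and $e'$ integers. In both types, $g_0$ and $g_1$ have
no common zero in $\C^2\setminus\{0\}$. Let $Y\subset\PP(b,a,p,q)$ be the
surface of degree $dpq$ defined by
\begin{equation*}
  f=w^{dp}+z^{dq}+z^ng_1(x,y)+g_0(x,y). \tag{3.3.1}
\end{equation*}

Up to rescaling $z$ and $w$, the polynomial $f$ is a general linear combination
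of its monomials. In type I these monomials have no common zero in
$\C^4\setminus\{0\}$. In type II their common zeros are the $x$-axis, where
$\partial f/\partial y\neq 0$, and the $y$-axis, where
$\partial f/\partial x\neq 0$. By Bertini's theorem, the cone over $Y$ is
smooth away from its vertex. So $Y$ is normal and irreducible.

The group $\C^*$ acts freely off the coordinate axes. Hence $Y$ is smooth in
type I. In type II it is smooth except at $P_1=(0:1:0:0)$ and $P_2=(1:0:0:0)$.

Let $H$ be the class of $\Ocal_Y(1)$. It is ample and \Q-Cartier, with
$H^2=d/(ab)$. Let $D\equiv bH$ and $A\equiv aH$ be the divisors of $x$ and $y$.
They meet in the $d$ points given by $w^{dp}+z^{dq}=0$ on $\PP(p,q)$, which are
smooth points of $Y$. Since $D\cdot A=d$, the scheme $Z=D\cap A$ is reduced.

\para{3.4} {\bf Claim:} \emph{$D$ and $A$ are prime divisors, and
$H\cdot C\geq d/a$ for every irreducible curve $C\subset Y$.}

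\begin{proof}[Proof of (3.4)]
We first consider the curves on which $(x^a:y^b)$ is constant. Fix
$(x_0,y_0)\neq(0,0)$. Then $f(x_0,y_0,z,w)=w^{dp}+R(z)$, where
$R=z^{dq}+\gamma_1z^n+\gamma_0$ and $(\gamma_0,\gamma_1)\neq(0,0)$. The
polynomial $dq\,R-zR'$ is nonzero of degree at most $n$, so $\gcd(R,R')$ has
degree at most $n$. As $dq>2n$, the polynomial $R$ has a simple root. By
Eisenstein's criterion, $w^{dp}+R(z)$ is irreducible.

Now take one of the hypersurfaces $x=0$, $y=0$, or $x^a=cy^b$ with $c\neq 0$,
in $\C^4$. For suitable $(x_0,y_0)$, the map
$(\sigma,z,w)\mapsto\sigma\cdot(x_0,y_0,z,w)$ from $\C^*\times\C^2$ is \'etale
onto the complement of $\{x=y=0\}$ in this hypersurface. It pulls $f$ back to a
unit times $w^{dp}+R(z)$. Hence $x$, $y$ and $x^a-cy^b$ cut out prime divisors
on $Y$. Their degrees are $d/a$, $d/b$ and $d$, all at least $d/a$.

On any other curve $C$, the function $t=x^a/y^b$ is nonconstant. Suppose that
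$H\cdot C\leq d$; we derive a contradiction. Let $\zeta$ and $\omega$ be the
quotients of $z$ and $w$ by monomials in $x,y$ of degrees $p$ and $q$. The open
set $xy\neq 0$ of $\PP(b,a,p,q)$ has coordinate ring
$\C[t^{\pm1},\zeta,\omega]$. On the normalization $\bar C$, a ratio of two
forms of degree $j$ has degree at most $jH\cdot C$. Therefore
\[
  \deg t\leq abd,\qquad \deg\zeta\leq pd,\qquad \deg\omega\leq qd.
\]
By the primitive element theorem, $\C(\bar C)=\C(t,\zeta+c\,\omega)$ for some
$c\in\C$. Either $\bar C$ is rational or (3.2.1) applies, so its genus
satisfies $g\leq abd^2(p+q)$. Let $\Sigma$ be the set of zeros and poles of
those among $t,\zeta,\omega$ that are not identically zero. Then
$|\Sigma|\leq 2d(ab+p+q)$.

Divide (3.3.1) by a monomial of $g_0$, restrict to $\bar C$, and discard the
terms that vanish identically. This gives a vanishing sum of at most nine
functions with zeros and poles in $\Sigma$. Five of them come from $g_0$, and
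at most four do not. Split the sum into minimal vanishing subsums. Each has at
least two terms, so there are at most four subsums, and one of them contains
two terms of $g_0$. The ratio of these two terms is a constant times $t^j$,
with $|j|\geq\rdn{e/4}$. By (3.2.2),
\[
  \rdn{e/4}\leq 72\big(d(ab+p+q)+abd^2(p+q)\big).
\]
But $e\geq(dpq-a-b)/(ab)$, so this fails when $p$ and $q$ are both large.
\end{proof}

\para{3.5} {\bf Proof of Proposition 5.} Write $m-d=hb$ and $d=ha$ with $a,b$
coprime; then $a>b\geq 1$. Since $m-d$ divides $m^2$, it divides $d^2$. So $b$
divides $h$, and $ab$ divides $d$. Let $S=Y$ be of type I, and let
$M=D+A\equiv(a+b)H$. Then
\[
  M^2=\frac{d(a+b)^2}{ab}=\frac{m^2}{m-d},\qquad
  M\cdot C\geq\frac{(a+b)d}{a}=m
\]
for every curve $C$, by (3.4). The scheme $Z$ is the zero scheme of a section
of $\Ocal_S(D)\oplus\Ocal_S(A)$. By (1.2.2)(a) it is not separated. \qed

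\para{3.6} {\bf Proof of Proposition 6.} The number $\rho_0=\beta_1/\beta_2$ is
less than $1$, and $1+(1-\mu)\rho_0=\beta_1$. Choose $\rho\in(\rho_0,1)$ so
close to $\rho_0$ that $\gamma=1+(1-\mu)\rho$ satisfies
\begin{equation*}
  \gamma>\beta_1,\qquad d\gamma^2/\rho>v. \tag{3.6.1}
\end{equation*}
For large $r$, let $b=1+dr\rdn{r\rho/(1+\rho)}$ and $a=dr^2-b$, and put $n=dr$.
Then $b$ is prime to $dr^2$, hence to $a$. As $r\to\infty$,
\begin{equation*}
  b/a\to\rho,\qquad n\to\infty,\qquad n/a\to 0,\qquad n/b\to 0. \tag{3.6.2}
\end{equation*}
For each large $r$ take a surface $Y$ of type II with these data.

Near $P_1$, the surface $Y$ is the quotient of $\{f(x,1,z,w)=0\}$ by the group
of $a$-th roots of unity. On this cover $z,w$ are local coordinates, and both
have weight $r$ modulo $a$. So $P_1$ is a singularity of type $\frac1a(1,1)$.
On the cover, $x$ is a unit times $c_6z^n+z^{dq}+w^{dp}$, which has
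multiplicity $n$. The same holds at $P_2$, with $b,y$ in place of $a,x$. Also
$P_1\notin A$ and $P_2\notin D$.

The minimal resolution $\pi:S\to Y$ therefore has two exceptional curves
$\Gamma_1,\Gamma_2$, with
\[
  \Gamma_1^2=-a,\quad \Gamma_2^2=-b,\qquad
  \pi^*D=\tilde D+\frac na\,\Gamma_1,\quad
  \pi^*A=\tilde A+\frac nb\,\Gamma_2,
\]
where the tilde denotes strict transform. In particular
$\tilde D\cdot\Gamma_1=\tilde A\cdot\Gamma_2=n$. Put
$M_0=\pi^*\big((1-\mu)D+A\big)$ and
\begin{align*}
  M&=M_0-\frac{2d}a\,\Gamma_1-\frac{2d}b\,\Gamma_2\\
   &=(1-\mu)\tilde D+\frac{(1-\mu)n-2d}{a}\,\Gamma_1
     +\tilde A+\frac{n-2d}{b}\,\Gamma_2.
\end{align*}

\para{3.7} Let $\gamma_r=1+(1-\mu)b/a$, so that
$M_0\equiv a\gamma_r\,\pi^*H$ and $\gamma_r\to\gamma$. We have
\[
  M^2=d\gamma_r^2\,\frac ab-4d^2\Big(\frac1a+\frac1b\Big)
  \longrightarrow\frac{d\gamma^2}{\rho}.
\]
By (3.4), $M_0\cdot C\geq d\gamma_r$ for every irreducible curve
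$C\neq\Gamma_1,\Gamma_2$. Hence
\[
  M\cdot\Gamma_1=M\cdot\Gamma_2=2d,\qquad
  M\cdot\tilde D\geq d\gamma_r-\frac{2dn}a,\qquad
  M\cdot\tilde A\geq d\gamma_r-\frac{2dn}b.
\]
Any other irreducible curve $C$ satisfies
$\frac na\Gamma_1\cdot C\leq\pi^*D\cdot C$ and
$\frac nb\Gamma_2\cdot C\leq\pi^*A\cdot C$, so
\[
  M\cdot C\geq M_0\cdot C-\frac{2d}n\,\pi^*(D+A)\cdot C
  \geq\Big(1-\frac{2d}{(1-\mu)n}\Big)d\gamma_r.
\]
By (3.6.1), (3.6.2) and $\beta_1<2$, for large $r$ the divisor $M$ is ample and
satisfies (i).

For large $r$, the coefficients of $\Gamma_1$ and $\Gamma_2$ in $M$ lie in
$(0,1)$. Thus
\[
  \rup{M}=(\tilde D+\Gamma_1)+(\tilde A+\Gamma_2).
\]
Near $Z$ the boundary is $\mu\tilde D$, and $\tilde D$ is smooth there. This
gives (ii). The two divisors in parentheses intersect exactly in $Z$, so (iii)
follows from (1.2.2)(a). \qed

\section{Examples fibered over a curve}

{\bf (4.1)} We now show that no assumption on the degrees of curves can make up
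for a small self-intersection.

\begin{Proposition}
Let $d\geq 1$ and $m>0$.
\begin{enumerate}
\item[{\bf 1.}] There are a smooth surface $S$, an ample integral divisor $L$
and a set $Z$ of $d$ points such that $L^2=4d$, $L\cdot C\geq m$ for every
curve $C$, and $|K_S+L|$ does not separate $Z$.
\item[{\bf 2.}] Let $\mu\in(0,2)$ be rational and let $v<d(2-\mu)^2$. One can
arrange in addition that $L=\rup{M}$, where $M$ is ample, $M^2>v$,
$M\cdot C\geq m$ for every curve $C$, and $L-M$ has multiplicity $\mu$ at each
point of $Z$.
\end{enumerate}
\end{Proposition}

\noindent{\bf Proof of Proposition 7.} Fix a prime $r\geq\max\{3,m\}$.

\para{4.2} {\bf Claim:} \emph{There are a smooth projective curve $T$ and a
bundle $V$ on $T$, of rank $2$ and degree $0$, such that the tautological class
$\xi$ of $\PP(V)$ has degree at least $r$ on every irreducible curve that
dominates $T$.}

\begin{proof}[Proof of (4.2)]
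We start from Mumford's example \cite[Example 1.5.2]{laz}: on a curve $T_0$ of
genus $g_0\geq 2$ there is a bundle $V_0$, of rank $2$ and degree $0$, whose
tautological class $\xi_0$ has positive degree on every curve in $\PP(V_0)$.
Let $T\to T_0$ be a cyclic cover of degree $r$, totally ramified over $4r$
points and \'etale elsewhere. Let $V$ be the pull-back of $V_0$.

Let $C\subset\PP(V)$ dominate $T$, and let $C_0$ be its image in $\PP(V_0)$.
The map $C\to C_0$ has degree $r$ or $1$. In the first case
$\xi\cdot C=r\,\xi_0\cdot C_0\geq r$.

In the second case write $C_0\equiv i\xi_0+j\Phi$, where $\Phi$ is a fiber.
Then $i\geq 1$ and $j=\xi_0\cdot C_0=\xi\cdot C\geq 1$. The map $C\to T$ has
degree $i/r$. Let $g$ be the common geometric genus of $C$ and $C_0$. The
Hurwitz formula for $C\to T$ and adjunction for $C_0$ give
\[
  i(2g_0-2)+4i(r-1)\leq 2g-2\leq i(2g_0-2)+2j(i-1).
\]
So $j>2(r-1)\geq r$.
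\end{proof}

\para{4.3} Let $\mathfrak d$ be a reduced effective divisor of degree $d$ on
$T$. Choose a line bundle $Q$ so positive that
$V_i=\Sym^iV\otimes Q^{i}(\mathfrak d)$ is globally generated for
$1\leq i\leq r$. Put $V_0'=\Ocal_T(\mathfrak d)$.

Let $\phi:\PP=\PP(V\oplus Q^{-1})\to T$ be the associated $\PP^2$-bundle. The
natural map $\phi^*V\to\Ocal_\PP(1)$ has as zero scheme the section
$\sigma=\PP(Q^{-1})$. A section of
$\Ocal_\PP(r)\otimes\phi^*(Q^r(\mathfrak d))$ is a tuple $(c_0,\dots,c_r)$,
with $c_0\in H^0(V_0')$ and $c_i\in H^0(V_i)$ for $i\geq 1$. Its restriction to
$\sigma$ is $c_0$. Take $c_0$ with divisor $\mathfrak d$ and the other $c_i$
general, and let $S\subset\PP$ be the resulting surface.

By Bertini's theorem $S$ is smooth away from $\sigma$. The scheme
$Z=S\cap\sigma$ consists of $d$ reduced points, so $S$ is smooth there too.

Every fiber of $S\to T$ is a reduced and irreducible plane curve of degree $r$.
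Indeed, fix $\tau\in T\setminus\mathfrak d$. Evaluation at $\tau$ is a
surjective affine map from the space of $(c_1,\dots,c_r)$ onto the space of
plane curves of degree $r$ that miss $\sigma(\tau)$. The reducible or
nonreduced curves have codimension $r-1\geq 2$, so a general tuple avoids them
for all such $\tau$ at once. Over each of the $d$ points of $\mathfrak d$, the
fiber is a general curve of degree $r$ through one point. In particular $S$ is
connected.

\para{4.4} Let $H$ be the class of $\Ocal_\PP(1)$ on $S$, and let
$\Ecal=\phi^*V^\vee\otimes\Ocal_S(H)$. Choose a divisor $L$ with
$\Ocal_S(L)=\det\Ecal$. The scheme $Z$ is the zero scheme of a section of
$\Ecal$. Since $\deg V=0$,
\[
  L\equiv 2H,\qquad H^2=c_2(\Ecal)=d.
\]
Let $\pi:X\to S$ be the blowing-up of $Z$, with exceptional divisor $F$. The
surjection $\phi^*V\to\I_Z(H)$ defines a $T$-morphism $\psi:X\to\PP(V)$ with
$\psi^*\xi=\pi^*H-F$.

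If an irreducible curve $C\subset S$ dominates $T$, then its strict transform
$\tilde C$ satisfies $H\cdot C\geq\psi^*\xi\cdot\tilde C\geq r$, by (4.2).
Otherwise $C$ is a whole fiber, and $H\cdot C=r$. So $L$ is ample, $L^2=4d$,
and $L\cdot C\geq 2r$ for every curve. By (1.2.2)(a), $Z$ is not separated.
This proves part 1.

For part 2, fix a rational $\delta\in(0,2-\mu)$ with $d(2-\mu-\delta)^2>v$, and
take $r$ so large that also $(2-\mu-\delta)r\geq m$. The class $\pi^*H-cF$ is
ample for small $c>0$ and nef for $c=1$, so it is ample for $0<c<1$. Let $G$ be
a general member of $\big|j\big((\mu+\delta)\pi^*H-\mu F\big)\big|$, with $j$
large and divisible, and put $B=\frac1j\pi_*G$. Then $\rdn{B}=0$, and $B$ has
multiplicity $\mu$ at each point of $Z$. The divisor
$M=L-B\equiv(2-\mu-\delta)H$ has the required properties. \qed

\para{4.5} The last example is elementary. On $\PP^1\times\PP^1$, let $C$ be a
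fiber of one ruling and let $G$ be a sum of $d$ distinct fibers of the other.
Put $Z=C\cap G$ and $L=jC+G$, with $j$ large. Since $(K+L)\cdot C=d-2$, the
system $|K+L|$ does not separate $Z$.

Let $B=bC+(\mu-b)G$, where $b$ and $\mu-b$ are rational numbers in $[0,1)$, and
let $M=L-B$. Then $B$ has multiplicity $\mu$ at each point of $Z$. The least
degree of $M$ on a curve is $M\cdot C=d(1-\mu+b)$, while $M^2\to\infty$ as
$j\to\infty$. For $\mu<1$, the choice $b=\mu$ makes the least degree equal to
$d$. For $1\leq\mu<2$, it tends to $d(2-\mu)$ as $b\to 1$.

\para{4.6} {\bf End of the proof of Theorem 1.} Sufficiency was shown in \S 2.
If $(m,v)$ satisfies none of (0.1)--(0.3), then we are in one of the following
cases, and in each of them $(*)$ is false.
\begin{enumerate}
  \item[(a)] $m\leq d$. Use (4.5) with $\mu=b=0$.
  \item[(b)] $v\leq 4d$. Use Proposition 7, part 1.
  \item[(c)] $d<m<2d$ and $v<m^2/(m-d)$. Use Proposition 6 with $\mu=0$ and the
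  pair (2.1.1).
  \item[(d)] $d<m<2d$, $v=m^2/(m-d)$, and $m,v$ are integers. Use
  Proposition 5. \qed
\end{enumerate}

Corollary 2 follows, because $(3,9)$ is the only integral point of the
hyperbola $v=m^2/(m-2)$ with $2<m<4$.

\begin{Remark}
The same examples show that the constants in Proposition 3 are optimal. Fix a
rational $\mu\in[0,2)$ and a real $\beta>0$. Consider all triples $(S,M,Z)$
such that $M$ is ample, $M\cdot C\geq d\beta$ for every curve $C$, and $Z$ is a
set of $d$ points of multiplicity $\mu$ on $\rup{M}-M$ which $|K_S+\rup{M}|$
does not separate. By Propositions 3, 6 and 7 and by (4.5), the supremum of
$M^2$ over these triples is
\[
\begin{cases}
  d(2-\mu)^2 & \text{if } \beta\geq 2-\mu,\\[2pt]
  d(1-\mu)\dfrac{\beta^2}{\beta-1} & \text{if } 1<\beta<2-\mu,\\[6pt]
  \infty & \text{otherwise.}
\end{cases}
\]
For $d=1$ this gives the optimal constants in the base-point-freeness criterion
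of Ein--Lazarsfeld and Ma\c{s}ek.
\end{Remark}

\begin{thebibliography}{YZZ}

\bibitem[BS]{bs} M. Beltrametti and A. J. Sommese, \emph{Zero cycles and $k$th
order embeddings of smooth projective surfaces}, Problems in the theory of
surfaces and their classification (Cortona, 1988), Sympos. Math. 32, Academic
Press, 1991, 33--48.

\bibitem[BM]{bm} W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in
function fields}, Math. Proc. Cambridge Philos. Soc. {\bf 100} (1986),
427--434.

\bibitem[Cat]{cat} F. Catanese, \emph{Footnotes to a theorem of I. Reider},
Algebraic geometry (L'Aquila, 1988), Lecture Notes in Math. 1417, Springer,
1990, 67--74.

\bibitem[EL]{el} L. Ein and R. Lazarsfeld, \emph{Global generation of
pluricanonical and adjoint linear series on smooth projective threefolds},
J. Amer. Math. Soc. {\bf 6} (1993), 875--903.

\bibitem[Eno]{eno} M. Enokizono, \emph{An integral version of Zariski
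decompositions on normal surfaces}, arXiv:2007.06519.

\bibitem[GH]{gh} P. Griffiths and J. Harris, \emph{Residues and zero-cycles on
algebraic varieties}, Ann. of Math. {\bf 108} (1978), 461--505.

\bibitem[Lan]{lan} A. Langer, \emph{Adjoint linear systems on normal log
surfaces}, Compositio Math. {\bf 129} (2001), 47--66.

\bibitem[Laz]{laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[Ma\c{s}]{mas} V. Ma\c{s}ek, \emph{Very ampleness of adjoint linear
systems on smooth surfaces with boundary}, Nagoya Math. J. {\bf 153} (1999),
1--29; arXiv:alg-geom/9709020.

\bibitem[Rei]{rei} I. Reider, \emph{Vector bundles of rank $2$ and linear
systems on algebraic surfaces}, Ann. of Math. {\bf 127} (1988), 309--316.

\bibitem[Sak]{sak} F. Sakai, \emph{Reider--Serrano's method on normal
surfaces}, Algebraic geometry (L'Aquila, 1988), Lecture Notes in Math. 1417,
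Springer, 1990, 301--319.

\bibitem[Sti]{sti} H. Stichtenoth, \emph{Algebraic function fields and codes},
2nd ed., Springer, 2009.

\bibitem[Vol]{vol} J. F. Voloch, \emph{Diagonal equations over function
fields}, Bol. Soc. Brasil. Mat. {\bf 16} (1985), 29--39.

\bibitem[YZZ]{yzz} F. Ye, T. Zhang and Z. Zhu, \emph{Sakai's theorem for
\Q-divisors on surfaces and applications}, Asian J. Math. {\bf 22} (2018),
761--786.

\end{thebibliography}

\end{document}
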